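\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{statement}{Statement}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\ACSL}{\mathsf{ACSL}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\Card}{\mathsf{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}

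\title{Optimal conservation for Ramsey's theorem for pairs\\ with an achromatic Carlson--Simpson lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add to $\WKL_0+\RT^2_2$ an achromatic form of the Carlson--Simpson lemma in all dimensions. We prove that the resulting theory is $\forall\Pi^0_4$ conservative over $\RCA_0+\BSig_2$, and $\Pi^1_1$ conservative once $\Sigma^0_2$ induction is assumed to fail. This theory is not contained in $\ACA_0$. It proves the tree theorem for pairs, the free set, thin set and rainbow Ramsey theorems for all arities, and the finiteness of several big Ramsey degrees. The level $\forall\Pi^0_4$ is optimal: the tree theorem for pairs and two colors already proves a $\Pi_5$ sentence which is unprovable in $\RCA_0+\ISig_2$. This answers two questions of Patey in the negative.
\bigskip

\textbf{MSC classes} Primary: 03B30, 03F30 Secondary: 05D10
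\end{abstract}

\section{Introduction}

Some infinitary partition theorems have no computable solutions, and yet have very few first-order consequences. The best known example is Ramsey's theorem for pairs. Below, $[X]^n$ is the collection of $n$-element subsets of~$X$.

\begin{statement}[Ramsey's theorem]
$\RT^n_k$: Each $f:[\NN]^n\to k$ is constant on $[H]^n$ for some infinite set~$H$.
\end{statement}

Over $\RCA_0$, the statement $\RT^2_2$ implies the collection scheme $\BSig_2$ (Hirst~\cite{hirst}). It is $\Pi^1_1$ conservative over $\ISig_2$ (Cholak, Jockusch and Slaman~\cite{cjs}), and it does not imply $\ISig_2$ (Chong, Slaman and Yang~\cite{csy17}). Call a sentence $\forall\Pi^0_n$ if it is the universal closure of a $\Pi^0_n$ formula with set variables. Patey and Yokoyama~\cite{py} obtained $\forall\Pi^0_3$ conservation over $\RCA_0$, and their result has been strengthened twice.

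\begin{theorem}[Le Hou\'erou, Levy Patey and Yokoyama~\cite{lpy}]\label{thm:lpy}
Every $\forall\Pi^0_4$ theorem of $\WKL_0+\RT^2_2$ is provable in $\RCA_0+\BSig_2$.
\end{theorem}

\begin{theorem}[Hwang~\cite{hwang}]\label{thm:hwang}
Every $\Pi^1_1$ theorem of $\RCA_0+\RT^2_2$ is provable in $\RCA_0+\BSig_2$.
\end{theorem}

One can also strengthen the theory. A \emph{variable word} over a finite non-empty alphabet $A$ is a sequence over $A\sqcup\{x_0,x_1,\dots\}$ in which $x_{i+1}$ may occur only after $x_i$ has occurred. An infinite variable word must contain all the variables. If $W$ is infinite and $u$ is finite, then $W[u]$ is obtained by cutting $W$ just before the first occurrence of $x_{|u|}$ and replacing each $x_i$ by~$u(i)$.

\begin{statement}[Carlson--Simpson lemma~\cite{cs}]
$\CSL^n_k$: For each $k$-coloring of the finite words with $n$ variables over a finite alphabet, there is an infinite variable word $W$ such that all the words $W[u]$ with $n$ variables get the same color.
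\end{statement}

\begin{statement}[Tree theorem for pairs~\cite{chm}]
$\TT^2_2$: Each $2$-coloring of the comparable pairs of binary strings is constant on the comparable pairs of some set order-isomorphic to $2^{<\NN}$.
\end{statement}

$\RCA_0$ proves $\CSL^1_2\to\TT^2_2$ and $\TT^2_2\to\RT^2_2$ (see~\cite{chm,lp}).

\begin{theorem}[Le Hou\'erou and Patey~\cite{lp}]\label{thm:lp}
Every $\forall\Pi^0_4$ theorem of $\WKL_0+\CSL^1_2$ is provable in $\RCA_0+\BSig_2$.
\end{theorem}

Patey~\cite{patey} then proved $\Pi^1_1$ conservation for the Ordered Variable Word theorem, which covers dimension~$0$, and asked about the next dimension.

\begin{question}[{Patey~\cite[Questions 4.1 and 4.2]{patey}}]\label{q:patey}
Are $\CSL^1_2$ and $\TT^2_2$ $\Pi^1_1$ conservative over $\RCA_0+\BSig_2$?
\end{question}

We treat all dimensions at once. The \emph{shape} of a finite variable word is the set consisting of its length and of the positions at which its variables first occur.

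\begin{statement}[Achromatic Carlson--Simpson lemma]
$\ACSL$: For every $n$ there is an $\ell$ with the following property. For each finite alphabet and each finite coloring $f$ of the finite variable words over it, there is an infinite variable word $W$ such that, on the words $W[u]$ with at most $n$ variables, $f$ depends only on the shape and takes at most $\ell$ values.
\end{statement}

This statement is true with $\ell=n+1$, by repeated use of the Carlson--Simpson lemma. It combines the achromatic Ramsey theorem studied by Wang~\cite{wang} with a form of level-homogeneity, a notion considered for Milliken's theorem in~\cite{acdmp}. In what follows, $\ISig_2$ is regarded as a single sentence.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be the theory $\WKL_0+\RT^2_2+\ACSL$.
\begin{enumerate}
\item[(1)] $\Gamma$ is $\forall\Pi^0_4$ conservative over $\RCA_0+\BSig_2$.
\item[(2)] $\Gamma+\neg\ISig_2$ is $\Pi^1_1$ conservative over $\RCA_0+\BSig_2+\neg\ISig_2$.
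\item[(3)] $\WKL_0+\RT^2_2+(\ISig_2\vee\ACSL)$ is $\Pi^1_1$ conservative over $\RCA_0+\BSig_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:apps}
$\Gamma$ proves $\CSL^1_2$. It also proves the following statements, with the arity quantified inside the theory: the achromatic Ramsey, free set, thin set and rainbow Ramsey theorems, and the finiteness of the big Ramsey degrees of $(\mathbb{Q},<)$, of the Rado graph and of the triangle-free Henson graph.
\end{theorem}

Thus item (1) contains Theorems~\ref{thm:lpy} and~\ref{thm:lp}, and item (3) contains Theorem~\ref{thm:hwang}. None of these three results is used in our proof. The theory $\Gamma$ is strictly stronger than $\WKL_0+\CSL^1_2$, since the latter is provable in $\ACA_0$~\cite{liupatey} and the thin set theorem for all arities is not~\cite{cghj}.

By (2), the statements of Theorem~\ref{thm:apps} do not jointly imply $\ISig_2$. By (1) and the classical conservation theorems for $\BSig_2$ (see~\cite{hp}), they are jointly $\Pi^0_2$ conservative over primitive recursive arithmetic. We know of no earlier result of this kind for the free set or thin set theorem in any arity above~$2$.

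Unlike Theorem~\ref{thm:lpy}, item (1) cannot be extended to the next level of the hierarchy. Let $\TS^n$ be the thin set theorem for $n$-tuples: each $f:[\NN]^n\to\NN$ omits a value on $[H]^n$ for some infinite~$H$.

\begin{theorem}\label{thm:lower}
There is a $\Pi_5$ sentence of first-order arithmetic which is provable in $\RCA_0+\TT^2_2$ and in $\RCA_0+\TS^3$, but not in $\RCA_0+\ISig_2$.
\end{theorem}

So both parts of Question~\ref{q:patey} have a negative answer, Theorem~\ref{thm:lp} is optimal as well, and $\TT^2_2$ has more first-order consequences than $\RT^2_2$.

\subsection{Few colors and $\Sigma^0_2$ cuts}

To preserve $\BSig_2$, we must decide arbitrarily long blocks of $\Sigma^0_1$ formulas about a solution. The main new ingredient, Proposition~\ref{prop:guard}, says that deciding one block raises the number of colors from $\ell$ to at most $(\ell+1)^{n+1}$, \emph{whatever the length of the block}. When $\ISig_2$ fails, the blocks can be indexed by a cut lying below some number~$d$. The total number of colors is then bounded in terms of $n$ and $d$ alone.

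Several tools come from earlier work. Constructions by blocks along a $\Sigma^0_2$ cut are used by Chong, Slaman and Yang~\cite{csy12}. Counting halting computations against auxiliary colorings is how the grouping principle is handled in~\cite{lpy}. Choosing finite pieces from right to left is familiar from Shelah~\cite{shelah} and from Ko{\l}odziejczyk and Yokoyama~\cite{ky}. The use of weak K\"onig's lemma at the level of the jump follows~\cite{belanger,fkwy,patey}. The idea of refuting conservation through a cardinality principle goes back to Seetapun and Slaman~\cite{seetapun}.

\subsection{Prerequisites}

We write $\omega$ for the standard integers and $\NN$ for the integers of the theory. An \emph{$\omega$-extension} of $\M=(M,S)$ is a structure $(M,S')$ with $S'\supseteq S$. The model $\M$ is \emph{topped} by $Z$ if $S$ consists of the $\Delta^0_1(Z)$ sets. In that case, $\M[G]$ is the structure topped by $Z\oplus G$.

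The theory $\RCA_0^*$ consists of $\Delta^0_1$ comprehension, $\Delta^0_0$ induction and exponentiation, and it proves $\BSig_1$. Adding weak K\"onig's lemma gives $\WKL_0^*$. If $\M\models\RCA_0+\BSig_2$, then the $\Delta^0_2$ sets of $\M$ form a model of $\RCA_0^*$ (see~\cite{fkwy}). In particular, they are closed under bounded quantification and satisfy the least number principle.

\begin{theorem}[Simpson and Smith~\cite{ss}]\label{thm:ss}
Every countable model of $\RCA_0^*$ has an $\omega$-extension satisfying $\WKL_0^*$.
\end{theorem}

\begin{theorem}[H\'ajek~\cite{hajek}]\label{thm:hajek}
Let $\M$ be a countable topped model of $\RCA_0+\BSig_2$. Every infinite binary tree in $\M$ has a path $G$ with $\M[G]\models\RCA_0+\BSig_2$.
\end{theorem}

Applied to a tree of codes for Scott sets, Theorem~\ref{thm:hajek} yields a set $Q=\bigoplus_{j\in M}X_j$ such that $\M[Q]\models\RCA_0+\BSig_2$ and $(M,\{X_j:j\in M\})$ is a model of $\WKL_0$ extending $\M$ (see \cite[Section VIII.2]{simpson} and~\cite{patey}).

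We also use the fact that $\RCA_0$ proves the finite Ramsey theorem and the Hales--Jewett theorem, with all their parameters universally quantified \cite{hp,shelah}.

\subsection{Structure of this paper}

Section~\ref{sec:words} contains the finite combinatorics, and Section~\ref{sec:framework} collects the model-theoretic lemmas. The main theorem is proved in Section~\ref{sec:cons}, Theorem~\ref{thm:apps} in Section~\ref{sec:apps}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:questions} lists some remaining problems.

\section{Simple words}\label{sec:words}

Throughout this section, we reason in $\RCA_0$. We fix $n\in\NN$ and a finite non-empty alphabet $A$ disjoint from~$\NN$.

\subsection{Words on intervals}

Our words are built from right to left, so a piece must be able to refer to positions whose content has not been chosen yet.

\begin{definition}
Let $p\le q$. A \emph{word on $[p,q)$} is a map $w:A\cup\NN\to A\cup\NN$ which is the identity outside $[p,q)$, and satisfies $w\circ w=w$ and $w(i)\in A\cup[0,i]$ for all $i\in\NN$. It is coded by $p$, $q$ and its values on $[p,q)$. Its set of \emph{variables} is $V(w)=\{i\in[p,q):w(i)=i\}$, and its \emph{shape} is $V(w)\cup\{q\}$. It is \emph{constant} if $V(w)=\emptyset$.
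\end{definition}

For $p=0$, these are the variable words of length $q$, with each variable named by the position of its first occurrence. In general, a value $j<p$ is an instruction to copy position~$j$. Let $\Omega(p,q)$ be the finite set of words on $[p,q)$, and let $\Omega(p,{\le}q)=\bigcup_{p\le r\le q}\Omega(p,r)$. We write $w\uh r$ for the word on $[p,r)$ which agrees with $w$ there.

The \emph{product} of $u\in\Omega(p,q)$ and $v\in\Omega(q,r)$ is $uv=u\circ v\in\Omega(p,r)$. It is the concatenation of $u$ and $v$ in which the instructions pointing into $[p,q)$ have been carried out. The product is associative, $(uv)\uh q=u$, and $V(uv)=V(u)\cup V(v)$.

\begin{definition}
Let $w\in\Omega(p,q)$. An \emph{instance} of $w$ is a word $s\in\Omega(p,q)$ such that $s\circ w=s$. A \emph{pattern} of $w$ is an instance of $w\uh r$ with at most $n$ variables, for some $r\in V(w)\cup\{q\}$. It is \emph{full} if $r=q$.
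\end{definition}

In other words, an instance keeps some variables, and replaces each other variable by an element of $A\cup[0,p)$ or by an earlier variable which is kept. The words $W[u]$ in the statement of $\ACSL$ are exactly the non-full patterns of the initial segments of~$W$.

\begin{lemma}\label{lem:factor}
Let $u\in\Omega(p,q)$ and $v\in\Omega(q,r)$. Every instance $s$ of $uv$ is a product $u'v'$ of an instance of $u$ and an instance of~$v$.
\end{lemma}
\begin{proof}
Perform on $u$ and $v$ separately the replacements made by~$s$. That is, let $u'=s\uh q$ and, for $i\in[q,r)$, let $v'(i)=s(v(i))$ if $v(i)\in V(v)$, and $v'(i)=v(i)$ otherwise. For $i\in[q,r)$ we have $s(i)=s(u(v(i)))=s(v(i))$. If $v(i)\in V(v)$, this equals $u'(v'(i))$ because $u'$ fixes every value of~$s$. Otherwise it equals $u'(v'(i))$ because $s$ and $u'$ agree on $A\cup[0,q)$.
\end{proof}

\subsection{Combinatorics of simple words}

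\begin{definition}
A word $w\in\Omega(p,q)$ is \emph{$\ell$-simple} for a coloring $g$ of $\Omega(p,{\le}q)$ if, on the patterns of $w$, the coloring $g$ depends only on the shape and takes at most $\ell$ values.
\end{definition}

A word which is $\ell$-simple for a product of colorings is $\ell$-simple for each factor.

\begin{lemma}\label{lem:base}
For all $p$ and $k$, there is a $q>p$ such that every $k$-coloring of $\Omega(p,{\le}q)$ admits a non-constant $3$-simple word on $[p,q)$.
\end{lemma}
\begin{proof}
Apply the Hales--Jewett theorem to the alphabet $A\cup[0,p)$. For $q$ large enough, it gives a word $w\in\Omega(p,q)$ with a single variable $x$, all of whose constant instances have the same color. These instances have shape $\{q\}$. The only other possible patterns are $w\uh x$ and $w$, of shapes $\{x\}$ and $\{x,q\}$.
\end{proof}

Given $p<N<q$ and $H:\Omega(p,{\le}q)\to K$, define a coloring of $\Omega(N,{\le}q)$ by
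$$H^N(v)=\langle H(uv):u\in\Omega(p,N)\rangle.$$
It has $K^{|\Omega(p,N)|}$ colors, a number which does not depend on~$q$.

\begin{lemma}\label{lem:glue}
Suppose that $R\in\Omega(N,q)$ is $\ell$-simple for $H^N$. There is a $K^{\ell+1}$-coloring $g$ of $\Omega(p,{\le}N)$ such that, whenever $E\in\Omega(p,N)$ is $m$-simple for $g$, the word $ER$ is $m(\ell+1)$-simple for~$H$.
\end{lemma}
\begin{proof}
Choose patterns $v_1,\dots,v_\ell$ of $R$ realizing all the values of $H^N$ on the patterns of~$R$. Let $g(u)=\langle H(u),H(uv_1),\dots,H(uv_\ell)\rangle$ for $u\in\Omega(p,N)$, and $g(u)=\langle H(u),0,\dots,0\rangle$ for shorter~$u$.

A pattern of $ER$ ending before $N$ is a pattern $u$ of $E$, and its color is the first entry of $g(u)$. By Lemma~\ref{lem:factor}, any other pattern is a product $uv$ of a full pattern of $E$ and a pattern of $R$, and its shape determines the shapes of $u$ and~$v$. The shape of $v$ determines the least $j$ with $H^N(v)=H^N(v_j)$, and $H(uv)=H(uv_j)$ is the corresponding entry of $g(u)$. In both cases, the color is determined by the shape, and it is an entry of one of at most $m$ tuples of length $\ell+1$.
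\end{proof}

\subsection{Existence of guards}

A \emph{counter at $p$} is a bounded function $c:\bigcup_{q\ge p}\Omega(p,q)\to\NN$ such that $c(u)\le c(uv)$ whenever $uv$ is defined. Later, $c$ will count halting computations. Put $\ell^+=(\ell+1)^{n+1}$.

\begin{definition}
Let $c$ be a counter at $p$, and let $p<N<q$. A coloring $h$ of $\Omega(N,{\le}q)$ is a \emph{$(c,k,\ell)$-guard} if the following holds. For every non-constant $R\in\Omega(N,q)$ which is $\ell$-simple for $h$, and every $g:\Omega(p,{\le}N)\to k$, there is a non-constant $E\in\Omega(p,N)$ which is $\ell^+$-simple for $g$ and satisfies $c(ER)=c(E)$.
\end{definition}

\begin{proposition}[$\RCA_0$]\label{prop:guard}
Let $c$ be a counter at $p$, let $k,\ell\ge1$ and let $b>p$. There are $N\ge b$ and $k'$ such that for every $q>N$, some $k'$-coloring of $\Omega(N,{\le}q)$ is a $(c,k,\ell)$-guard.
\end{proposition}
\begin{proof}
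Suppose not. Being a guard is decidable from $c$. So there is a function $q(N,k')>N$, defined for all $N\ge b$ and all $k'$, such that no $k'$-coloring of $\Omega(N,{\le}q(N,k'))$ is a guard.

Let $c$ take its values in $[0,a]$. By the finite Ramsey theorem, fix $L$ such that any colorings $\chi_m:[L]^{m+1}\to k^{\ell^m}$, for $m\le n+1$, have a common homogeneous set of size $a+2$. By primitive recursion, define for $i<L$
$$N_0=b,\qquad \kappa_i=2(k+1)^{L\cdot|\Omega(p,N_i)|\cdot(\ell+1)^L},\qquad N_{i+1}=q(N_i,\kappa_i).$$

\textbf{Construction.} For $i=L-1,\dots,0$, in this order, we choose a word $R_i\in\Omega(N_i,N_{i+1})$, patterns $\rho_{i,0},\dots,\rho_{i,\ell-1}$ of $R_i$, and a coloring $g_i:\Omega(p,{\le}N_i)\to k$.

Suppose this is done above $i$. Let $S_i$ consist of the empty product and of all the products $\rho_{i+1,e_{i+1}}\cdots\rho_{r,e_r}$, with $i<r<L$, in which every factor except possibly the last is full. Then $|S_i|\le(\ell+1)^L$. For $v\in\Omega(N_i,{\le}N_{i+1})$, let $h_i(v)$ record whether $v$ ends at $N_{i+1}$, together with the table
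$$\langle g_j(uvw):\ i<j<L,\ u\in\Omega(p,N_i),\ w\in S_i\rangle,$$
where an undefined entry is left blank. If $w$ is the empty product, $uvw$ means $uv$, wherever $v$ ends.

The coloring $h_i$ has at most $\kappa_i$ colors, so it is not a guard. Hence there are a non-constant $R_i$ which is $\ell$-simple for $h_i$, and a coloring $g_i$, such that
\begin{equation}\label{eq:bad}
c(ER_i)>c(E)\quad\text{for all non-constant $E\in\Omega(p,N_i)$ $\ell^+$-simple for $g_i$.}
\end{equation}
Choose the $\rho_{i,e}$ so that they realize all the values of $h_i$ on the patterns of~$R_i$. Taking least witnesses throughout makes this a primitive recursion on finite objects.

\medskip
\textbf{Representatives.} For a pattern $v$ of $R_i$, let $\bar v$ be the first $\rho_{i,e}$ with the same $h_i$-color. It depends only on the shape of $v$, and it is full exactly when $v$ is. Fix a constant word $o\in\Omega(p,N_0)$. Suppose that $r<j<L$ and that $v_i$ is a pattern of $R_i$ for each $i\le r$, full when $i<r$. Then
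\begin{equation}\label{eq:rep}
g_j(o\,v_0\cdots v_r)=g_j(o\,\bar v_0\cdots\bar v_r).
\end{equation}
To see this, replace the factors one at a time, from right to left. When $v_i$ is replaced, the product to its left lies in $\Omega(p,N_i)$ and the product to its right lies in~$S_i$. So the equality $h_i(v_i)=h_i(\bar v_i)$ shows that the $g_j$-color is unchanged.

\medskip
\textbf{Thinning.} Fix a constant instance $z_i$ of each $R_i$. Let $m\le n+1$, let $i_1<\dots<i_m<j<L$, and let $e_1,\dots,e_m<\ell$. Form the sequence $w_0,\dots,w_{j-1}$ with $w_{i_t}=\rho_{i_t,e_t}$, and $w_i=\bar z_i$ at the other indices. Delete the terms after the first non-full one, if there is such a term, and set
$$\chi_m(i_1,\dots,i_m,j)(e_1,\dots,e_m)=g_j(o\,w_0w_1\cdots).$$
This defines a coloring $\chi_m$ of $[L]^{m+1}$ with $k^{\ell^m}$ colors. Let $J=\{j_0<\dots<j_{a+1}\}$ be homogeneous for all the~$\chi_m$. Put $R'_i=R_i$ for $i\in J$, and $R'_i=z_i$ otherwise. For $j\in J\setminus\{j_0\}$, let
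$$E_j=o\,R'_0\cdots R'_{j-1}\in\Omega(p,N_j).$$
This word is non-constant, as it has the factor $R_{j_0}$.

\medskip
\textbf{Verification.} We claim that $E_j$ is $\ell^+$-simple for $g_j$. By Lemma~\ref{lem:factor}, a pattern $s$ of $E_j$ has the form $o\,v_0\cdots v_r$, where $r<j$ and each $v_i$ is a pattern of $R'_i$, hence of~$R_i$. The factors before $v_r$ are full, and either $v_r$ is not full or $r=j-1$. The shape of $s$ determines $r$ and the shapes of the $v_i$. By \eqref{eq:rep}, it therefore determines $g_j(s)$.

Let $i_1<\dots<i_m$ be the indices $i\le r$ such that $v_i$ has a variable or is not full. They belong to $J$, and $m\le n+1$. At any other index $i\le r$, the pattern $v_i$ has the shape of $z_i$, so $\bar v_i=\bar z_i$. By \eqref{eq:rep}, $g_j(s)$ is one of the $\ell^m$ entries of $\chi_m(i_1,\dots,i_m,j)$. By homogeneity of $J$, this table depends only on~$m$. So $g_j$ takes at most $\sum_{m\le n+1}\ell^m\le\ell^+$ values on the patterns of $E_j$, which proves the claim.

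By \eqref{eq:bad}, $c(E_{j_t})<c(E_{j_t}R_{j_t})$ for $1\le t\le a+1$. Moreover, $E_{j_{t+1}}$ extends $E_{j_t}R_{j_t}$ for $1\le t\le a$. Hence $c(E_{j_{a+1}}R_{j_{a+1}})\ge a+1$, a contradiction.
\end{proof}

\section{A framework for preserving $\BSig_2$}\label{sec:framework}

The four lemmas of this section are folklore. We prove them in the form in which they will be used.

For a finite sequence $\sigma$, we write $\Phi_e^{Z\oplus\sigma}\halts$ if the $e$-th oracle machine halts within $|\sigma|$ steps, with all its queries below $|\sigma|$. This is decidable from $Z$, and persists when $\sigma$ is extended. For an infinite sequence $G$, the notation $\Phi_e^{Z\oplus G}\halts$ means that this holds of some initial segment. Our infinite sequences are either sets or words, so $G(i)$ can be coded by a number bounded by $i$ plus a constant.

\begin{lemma}\label{lem:jump}
Let $\M\models\RCA_0$ be topped by $Z$, and let $\Nc\models\RCA_0^*$ be an $\omega$-extension of~$\M$. Suppose that $G,\mu\in\Nc$ and that, for all $e$,
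$$\Phi_e^{Z\oplus G}\halts\ \to\ \Phi_e^{Z\oplus G\uh\mu(e)}\halts.$$
Then $\M[G]\models\RCA_0+\BSig_2$.
\end{lemma}
\begin{proof}
The set $\{e:\Phi_e^{Z\oplus G}\halts\}$ is in $\Nc$ by $\Delta^0_1$ comprehension. By the normal form theorem, so is every $\Sigma^0_1(Z\oplus G)$ set. Therefore $\Delta^0_0$ induction and $\BSig_1$ in $\Nc$ give $\ISig_1$ and $\BSig_2$ in $\M[G]$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\M\models\RCA_0+\BSig_2$, let $F:M\to M$ be $\Delta^0_2$ with $F(x)>x$ for all $x$, and let $x_0\in M$. For every $b\in M$, there is a unique $M$-finite sequence $x_0,\dots,x_t$ such that $x_{s+1}=F(x_s)$ for $s<t$, and $x_t$ is its first term above~$b$. This sequence is a $\Delta^0_2$ function of~$b$.
\end{lemma}
\begin{proof}
We may assume that $x_0\le b$. The sequences which start at $x_0$, follow $F$ and stay in $[0,b]$ are increasing, so their codes form a bounded $\Delta^0_2$ set. Take a longest one and apply $F$ once more. Uniqueness follows by $\Delta^0_2$ induction, and the defining condition is $\Delta^0_2$.
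\end{proof}

Thus the iterates $x_t$ are cofinal in $M$, although the \emph{stages} $t$ for which they exist may form a proper cut.

\begin{lemma}\label{lem:thin}
Let $\M\models\RCA_0+\BSig_2+\neg\ISig_2$. There are $d\in M$ and an unbounded $\Delta^0_2$ set $X$ such that $|X\cap[0,b)|<d$ for all $b\in M$.
\end{lemma}
\begin{proof}
Let $I=\{i:\exists y\,\theta(i,y)\}$ be a proper cut, with $\theta$ a $\Pi^0_1$ formula, and let $d\notin I$. Let $r(b)$ be the least $i$ such that $\neg\exists y<b\,\theta(i,y)$. The function $r$ is $\Delta^0_2$ and non-decreasing, takes its values in $I$, and has no maximum. The set $X=\{b:r(b+1)>r(b)\}$ is therefore unbounded, and $|X\cap[0,b)|\le r(b)<d$.
\end{proof}

\begin{lemma}\label{lem:pi4}
$\RCA_0+\BSig_2+\neg\ISig_2$ is $\forall\Pi^0_4$ conservative over $\RCA_0+\BSig_2$.
\end{lemma}
\begin{proof}
Let $\M\models\RCA_0+\BSig_2$ satisfy $\forall x\exists y\forall z\,\theta(x,y,z,p,Z)$, with $\theta$ bounded. We may assume that $\M$ is non-standard and topped by~$Z$. We need a model of the same formula and of $\RCA_0+\BSig_2+\neg\ISig_2$, so we may also assume that $\M\models\ISig_2$.

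Let $F(b)$ be the least $b'>2^b$ such that $\forall x<b\,\exists y<b'\,\forall z\,\theta$ holds, and every halting computation $\Phi_e^Z$ with $e<b$ halts within $b'$ steps. This is a total $\Delta^0_2$ function. Fix a non-standard $b_0>p$, and let $I$ be the cut determined by the numbers $F^t(b_0)$ for $t\in\omega$. By $\ISig_2$, the iterate $F^t(b_0)$ also exists for non-standard $t$, so $I\ne M$. By the choice of $F$, the structure $(I,Z\cap I)$ is $\Sigma_1$-elementary in $(M,Z)$ and satisfies $\forall x\exists y\forall z\,\theta$.

Suppose that $I$ satisfies $\forall x<a\,\exists y\,\pi(x,y)$, with $\pi$ a $\Pi^0_1$ formula. In $M$, every $b\in M\setminus I$ satisfies $\forall x<a\,\exists y<b\,\pi(x,y)$. The least $b$ with this property is thus in~$I$. So $I$, with its $\Delta^0_1(Z\cap I)$ sets, is a model of $\RCA_0+\BSig_2$.

Finally, the graph of $F$ is absolute between $I$ and $M$. Hence the $\Sigma^0_2$ formula ``$F^t(b_0)$ exists'' defines the proper cut $\omega$ in $I$, and $\ISig_2$ fails there.
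\end{proof}

\section{Conservation of $\ACSL$ and $\RT^2_2$}\label{sec:cons}

\subsection{Adding a solution to $\ACSL$}

Given $n$ and $d$, define by downward recursion
$$\ell_d=3,\qquad \ell_t=\ell_{t+1}^+\cdot(\ell_{t+1}+1)=(\ell_{t+1}+1)^{n+2}\quad(t<d).$$
The number $\ell_0$ depends only on $n$ and~$d$.

\begin{proposition}\label{prop:acsl}
Let $\M\models\RCA_0+\BSig_2$ be countable and topped by $Z$, and let $X$ and $d$ be as in Lemma~\ref{lem:thin}. Let $n,k\in M$, and let $f\in\M$ be a $k$-coloring of the finite variable words over an $M$-finite alphabet. There is an infinite variable word $W$ such that:
\begin{itemize}
\item $\M[W]\models\RCA_0+\BSig_2$;
\item on the words $W[u]$ with at most $n$ variables, $f$ depends only on the shape and takes at most $\ell_0$ values.
\end{itemize}
\end{proposition}
\begin{proof}
For each $p$, define a counter at $p$ by
$$c_p(v)=\bigl|\{(u,e):u\in\Omega(0,p),\ e<p,\ \Phi_e^{Z\oplus uv}\halts\}\bigr|.$$

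\textbf{Construction.} We define states $x_t=\langle t,N_t,k_t,K_t\rangle$, starting with $N_0=0$, $k_0=1$ and $K_0=k$. Given $x_t$ with $t<d$, let $\langle N_{t+1},k_{t+1}\rangle$ be the least pair such that:
\begin{itemize}
\item[(i)] $N_{t+1}>x_t$, and $[N_t,N_{t+1})$ meets $X$;
\item[(ii)] for every $q>N_{t+1}$, some $k_{t+1}$-coloring of $\Omega(N_{t+1},{\le}q)$ is a $(c_{N_t},K_t^{\ell_{t+1}+1},\ell_{t+1})$-guard.
\end{itemize}
Such a pair exists by Proposition~\ref{prop:guard}. There is a least one because (i) is $\Delta^0_2$ and (ii) is $\Pi^0_1$. Put $K_{t+1}=k_{t+1}\cdot K_t^{|\Omega(N_t,N_{t+1})|}$.

This transition is $\Delta^0_2$, and we make it total by sending any other input $x$ to $x+1$. The set $X\cap[0,N_t)$ has at least $t$ elements, so every stage $t$ is smaller than~$d$. By Lemma~\ref{lem:orbit} and (i), the numbers $N_t$ are cofinal in $M$, and the list of those below $b$ is a $\Delta^0_2$ function of~$b$.

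Call a word $w\in\Omega(0,r)$ \emph{good} if:
\begin{itemize}
\item[(a)] on the non-full patterns of $w$, the coloring $f$ depends only on the shape and takes at most $\ell_0$ values;
\item[(b)] whenever $N_{t+1}\le r$, the word $w$ has a variable in $[N_t,N_{t+1})$;
\item[(c)] whenever $N_{t+1}\le r$ and $e<N_t$, if $\Phi_e^{Z\oplus w}\halts$ then $\Phi_e^{Z\oplus w\uh N_{t+1}}\halts$.
\end{itemize}
Initial segments of good words are good. So the good words form a $\Delta^0_2$ tree, with at most $|A|+i+1$ choices at position~$i$.

\medskip
\textbf{Verification.} We show that there is a good word of length $N_T$ for each stage~$T$. The argument takes place in $\M$, with the $M$-finite sequence $x_0,\dots,x_T$ as a parameter. It uses only bounded searches, primitive recursion and $\Delta^0_1$ induction.

Let $q>N_T$ be given by Lemma~\ref{lem:base} for $N_T$ and $K_T$. For $t<T$, let $h_{t+1}$ be the least guard on $\Omega(N_{t+1},{\le}q)$ provided by~(ii). Let $H_0$ be the restriction of $f$ to $\Omega(0,{\le}q)$, and let $H_{t+1}$ be the product of $H_t^{N_{t+1}}$ and $h_{t+1}$. Then $H_t$ is a $K_t$-coloring of $\Omega(N_t,{\le}q)$.

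For $t=T,\dots,0$, we choose a non-constant $R_t\in\Omega(N_t,q)$ which is $\ell_t$-simple for~$H_t$. The word $R_T$ exists by the choice of $q$, since $\ell_T\ge3$. Suppose that $R_{t+1}$ is chosen. It is $\ell_{t+1}$-simple for $H_t^{N_{t+1}}$, so Lemma~\ref{lem:glue} provides a $K_t^{\ell_{t+1}+1}$-coloring $g$ of $\Omega(N_t,{\le}N_{t+1})$. It is also $\ell_{t+1}$-simple for the guard $h_{t+1}$. So there is a non-constant $E_t\in\Omega(N_t,N_{t+1})$ which is $\ell_{t+1}^+$-simple for $g$ and satisfies
\begin{equation}\label{eq:count}
c_{N_t}(E_tR_{t+1})=c_{N_t}(E_t).
\end{equation}
By Lemma~\ref{lem:glue}, the word $R_t=E_tR_{t+1}$ is $\ell_t$-simple for $H_t$.

The word $R_0\uh N_T=E_0\cdots E_{T-1}$ satisfies (a) because $R_0$ is $\ell_0$-simple for $f$, and (b) because each $E_t$ is non-constant. For (c), every pair counted on the right of \eqref{eq:count} is counted on the left, so both sides count the same pairs. Apply this to the pairs $(R_0\uh N_t,e)$ with $e<N_t$.

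By Theorem~\ref{thm:ss}, the $\Delta^0_2$ sets of $\M$ extend to a model $\Nc\models\WKL_0^*$ with first-order part~$M$. This model contains a path $W$ through the tree of good words. By (b), $W$ has unboundedly many variables. Let $\mu(e)=N_{t+1}$, where $t$ is least such that $N_t>e$. By (c) and Lemma~\ref{lem:jump}, $\M[W]\models\RCA_0+\BSig_2$. The second conclusion follows from (a), since by $\BSig_1$ any $\ell_0+1$ colors would already appear on an initial segment of~$W$.
\end{proof}

\subsection{Adding a solution to $\RT^2_2$}

We also need a model-theoretic form of Theorem~\ref{thm:hwang}. The credit for that theorem belongs to Hwang. We include a proof by the method above to keep the article self-contained. We have not seen Hwang's argument, and the two may overlap.

In this subsection, a \emph{counter at $p$} is a bounded function $c$ on the finite subsets of $[p,\infty)$ such that $c(E)\le c(E\cup R)$ whenever $E$ lies entirely below~$R$.

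\begin{lemma}[$\WKL_0$]\label{lem:sets}
Let $c$ be a counter at $p$, let $h:\NN\to k$ and let $b>p$. There are $N\ge b$ and a finite coloring $h'$ of $\NN$ such that:
\begin{itemize}
\item[$(\dagger)$] whenever $\{y\}\cup R^0\cup R^1\subseteq[N,\infty)$ is finite and homogeneous for $h$ and $h'$, and $g:[p,N)\to2$, there are $i<2$ and a non-empty $E\subseteq g^{-1}(i)$ such that $E\cup\{y\}$ is $h$-homogeneous and $c(E\cup R^i)=c(E)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $c$ take its values in $[0,a]$. Fix $L$ such that any $k$-coloring of $L$ and any $2$-coloring of $[L]^2$ have a common homogeneous set of size $a+2$. Suppose the lemma fails. By weak K\"onig's lemma, for each $N\ge b$ there is a least $q(N)>N$ such that every $h':[N,q(N))\to2^L$ admits a counterexample $(y,R^0,R^1,g)$ to $(\dagger)$ with $\{y\}\cup R^0\cup R^1\subseteq[N,q(N))$. The function $q$ is computable from $c$ and~$h$.

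Let $N_0=b$ and $N_{j+1}=q(N_j)$. For $j=L-1,\dots,0$, choose a counterexample $(y_j,R^0_j,R^1_j,g_j)$ for the coloring $x\mapsto\langle g_{j'}(x):j<j'<L\rangle$ of $[N_j,N_{j+1})$. Take $J=\{j_0<\dots<j_{a+1}\}$ and $i<2$ such that $h(y_j)$ is constant on $J$, and $g_{j'}(y_j)=i$ for all $j<j'$ in~$J$. For $1\le t\le a+2$, put
$$E_t=\{y_{j_0}\}\cup R^i_{j_1}\cup\dots\cup R^i_{j_{t-1}}.$$
For $1\le t\le a+1$, the set $E_t$ is a non-empty subset of $g_{j_t}^{-1}(i)$, and $E_t\cup\{y_{j_t}\}$ is $h$-homogeneous. Hence $c(E_{t+1})>c(E_t)$. This gives $c(E_{a+2})>a$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rt}
Let $\M\models\RCA_0+\BSig_2$ be countable and topped by $Z$, and let $f:[M]^2\to2$ be in $\M$. There is a set $G$ such that $\M[G]$ satisfies $\RCA_0+\BSig_2$ and contains an infinite $f$-homogeneous set.
\end{proposition}
\begin{proof}
Identify a finite set with its characteristic string, cut after its last element. Let $c_p(E)$ be the number of pairs $(D,e)$ with $D\subseteq[0,p)$, $e<p$ and $\Phi_e^{Z\oplus(D\cup E)}\halts$. Let $Q$ code a model of $\WKL_0$ as described after Theorem~\ref{thm:hajek}.

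\medskip
\textbf{Construction.} A state $x_t$ consists of a number $N_t$ and a finite coloring $h_t$ of $M$ in the coded model, given by its index and its number of colors. Start with $N_0=0$ and $h_0$ constant. Let $x_{t+1}$ be the least state with $N_{t+1}>x_t$ such that:
\begin{itemize}
\item[(i)] $h_{t+1}$ refines $h_t$, and for $y\ge N_{t+1}$, the color $h_{t+1}(y)$ determines $\langle f(x,y):x<N_{t+1}\rangle$;
\item[(ii)] $(\dagger)$ holds with $c=c_{N_t}$, $h=h_t$, $N=N_{t+1}$ and $h'=h_{t+1}$.
\end{itemize}
These conditions are $\Pi^0_1(Q)$. They can be met by applying Lemma~\ref{lem:sets} in the coded model, since $(\dagger)$ persists when $h'$ is refined. By Lemma~\ref{lem:orbit} in $\M[Q]$, the numbers $N_t$ are cofinal in~$M$.

Call a pair of sets $G^0,G^1\subseteq[0,N_T)$ \emph{good} if for each $t<T$ there is an $i_t<2$ such that:
\begin{itemize}
\item[(a)] $[N_t,N_{t+1})$ meets $G^{i_t}$ and does not meet $G^{1-i_t}$;
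\item[(b)] $f(x,x')=i_t$ for all $x,x'\in G^{i_t}$ with $N_t\le x<N_{t+1}\le x'$;
\item[(c)] for $e<N_t$, if $\Phi_e^{Z\oplus G^{i_t}}\halts$ then $\Phi_e^{Z\oplus(G^{i_t}\cap[0,N_{t+1}))}\halts$.
\end{itemize}
Restricting a good pair to an earlier $N_t$ gives a good pair. So the initial segments of good pairs form a $\Delta^0_2(Q)$ ternary tree.

\medskip
\textbf{Verification.} Fix a stage $T$ and put $y=N_T$. For $t=T-1,\dots,0$, we choose $i_t<2$ and a non-empty $E_t\subseteq[N_t,N_{t+1})$ with $E_t\cup\{y\}$ homogeneous for~$h_t$. To do so, apply (ii) to $g(x)=f(x,y)$ and to the sets $R^i=\bigcup\{E_s:t<s<T,\ i_s=i\}$. This is legitimate because $h_s$ refines $h_{t+1}$ for $s>t$. The sets $G^i=\bigcup\{E_t:i_t=i\}$ form a good pair: (a) is clear, (b) follows from (i), and (c) follows from $c_{N_t}(E_t\cup R^{i_t})=c_{N_t}(E_t)$.

By Theorem~\ref{thm:ss}, there is a path $(G^0,G^1)$ in some model $\Nc\models\WKL_0^*$ extending the $\Delta^0_2(Q)$ sets. Fix $i$ such that $G=G^i$ is unbounded. Let $\mu(e)=N_{t+1}$, where $t$ is least such that $N_t>e$ and $i_t=i$. Then $\mu\in\Nc$, so $\M[G]\models\RCA_0+\BSig_2$ by (c) and Lemma~\ref{lem:jump}. By (b), each $x\in G$ satisfies $f(x,x')=i$ for all large $x'\in G$. Using $\BSig_2$, the greedy algorithm yields an infinite $f$-homogeneous subset of $G$ in $\M[G]$.
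\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\M_0$ be a countable topped model of $\RCA_0+\BSig_2$. We build a chain $\M_0\subseteq\M_1\subseteq\cdots$ of such models, all with the same first-order part. Using Theorem~\ref{thm:hajek}, Proposition~\ref{prop:rt} and the usual bookkeeping, we add a solution to each instance of $\WKL$ and of $\RT^2_2$ which appears in the chain.

If $\ISig_2$ fails in some $\M_i$, fix $X$ and $d$ by Lemma~\ref{lem:thin} at the first such~$i$. They keep their properties in all later models. From then on, we also use Proposition~\ref{prop:acsl} to treat every $n$ and every coloring of variable words in the chain. Since $d$ is fixed, the bound $\ell_0$ depends on $n$ only.

The union of the chain satisfies $\WKL_0+\RT^2_2$. It satisfies $\ISig_2$ if every $\M_i$ does, and $\ACSL+\neg\ISig_2$ otherwise.

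A $\Pi^1_1$ sentence unprovable in $\RCA_0+\BSig_2$ fails in some countable topped model $\M_0$ of that theory, and hence in the union. This proves~(3). For (2), argue in the same way, including in the top of $\M_0$ the parameter of a failure of $\ISig_2$. Item (1) follows from (2) and Lemma~\ref{lem:pi4}.
\end{proof}

\section{Applications to Ramsey-type theorems}\label{sec:apps}

The three propositions of this section establish Theorem~\ref{thm:apps}.

\subsection{Achromatic and homogeneous solutions}

Let $\RT^n_{<\infty,\ell}$ state that each finite coloring of $[\NN]^n$ takes at most $\ell$ values on $[H]^n$ for some infinite~$H$.

\begin{proposition}
$\RCA_0+\ACSL$ proves the achromatic Ramsey theorem $\forall n\exists\ell\,\RT^n_{<\infty,\ell}$, and it proves $\forall n,k\,(\RT^{n+1}_k\to\CSL^n_k)$.
\end{proposition}
\begin{proof}
Given $f:[\NN]^n\to k$, color each word $s$ with $n$ variables by $f(V(s))$, and the other words by~$0$. If $W$ is given by $\ACSL$, then $H=V(W)$ is as required.

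Given an instance of $\CSL^n_k$, extend it to all variable words and take $W$ from $\ACSL$. The color of a word $W[u]$ with $n$ variables is then a function of its shape, which ranges over $[V(W)]^{n+1}$. By $\RT^{n+1}_k$, this function has an infinite homogeneous set $H\subseteq V(W)$. Replace the variables of $W$ outside $H$ by a letter.
\end{proof}

\subsection{Free sets, thin sets and rainbows}

\begin{proposition}[$\RCA_0+\ACSL$]\label{prop:free}
Let $F$ assign to each $\sigma\in[\NN]^n$ a finite set of size at most~$k$. There is an infinite set $H$ such that $F(\sigma)\cap H\subseteq\sigma$ for all $\sigma\in[H]^n$.
\end{proposition}
\begin{proof}
Use the alphabet $\{\mathtt0,\mathtt1\}$, and identify binary strings with numbers in such a way that longer strings are larger. Let $s$ be a word with variables $u_0<u'_0<\dots<u_n<u'_n$. Let $y_r(s)$ be the string obtained from $s\uh u'_r$ by setting $u_r$ to $\mathtt1$ and all the other variables to~$\mathtt0$. Color $s$ by the set
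$$\{r\le n:\ y_r(s)\in F(\{y_m(s):m\ne r\})\},$$
and let $W$ be given by $\ACSL$ for $2n+2$ variables.

Split $V(W)$ into consecutive groups $v_{i,0}<\dots<v_{i,k+1}$, for $i\in\NN$. For $j\le k$, let $b_{i,j}$ be the string obtained from $W\uh v_{i,k+1}$ by setting $v_{i,0},\dots,v_{i,j}$ to $\mathtt1$ and all the other variables to~$\mathtt0$. For fixed $i$, these are $k+1$ distinct strings. Let $H=\{b_{i,0}:i\in\NN\}$.

Suppose that $i_0<\dots<i_n$ and $b_{i_r,0}\in F(\sigma)$, where $\sigma=\{b_{i_m,0}:m\ne r\}$. For $j\le k$, let $s_j$ be the following instance of $W\uh v_{i_n+1,0}$: keep $v_{i_m,0}$ and $v_{i_m,k+1}$ for all $m\le n$, replace $v_{i_r,1},\dots,v_{i_r,j}$ by $v_{i_r,0}$, and replace the remaining variables by~$\mathtt0$. Then $y_r(s_j)=b_{i_r,j}$, and $y_m(s_j)=b_{i_m,0}$ for $m\ne r$. The words $s_j$ have the same shape, hence the same color. So $F(\sigma)$ contains all the $k+1$ strings $b_{i_r,j}$, a contradiction.
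\end{proof}

The case $k=1$ is the free set theorem. If $H$ is a solution for $F(\sigma)=\{f(\sigma)\}$, then $f$ omits the value $\min H$ on $H\setminus\{\min H\}$, which gives the thin set theorem.

The rainbow Ramsey theorem says that a coloring $f$ of $[\NN]^n$ which uses each color at most $k$ times is injective on $[H]^n$ for some infinite~$H$. To derive it, let $F(\sigma)$ be the union of the sets $\tau$ with $f(\tau)=f(\sigma)$ whose code is smaller than that of~$\sigma$. This set has size at most $kn$, so Proposition~\ref{prop:free} applies.

\subsection{Big Ramsey degrees}

The next argument is the reduction of Hubi\v{c}ka~\cite{hubicka}, with $\ACSL$ in place of the Carlson--Simpson lemma. For the Henson graph, the theorem being formalized is due to Dobrinen~\cite{dobrinen}.

\begin{proposition}[$\RCA_0+\ACSL$]
Let $\mathbb S$ be $(\mathbb Q,<)$, the Rado graph or the triangle-free Henson graph. For every $m$ there is an $\ell'$ such that each finite coloring of $\mathbb S^m$ takes at most $\ell'$ values on the tuples from the image of some self-embedding of~$\mathbb S$.
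\end{proposition}
\begin{proof}
Consider three structures on $2^{<\NN}$. The first orders the strings $u$ by the lexicographic order of the sequences $u\mathtt{1000}\cdots$. The second joins $u$ to a longer string $v$ when $v(|u|)=\mathtt1$. The third joins them when, in addition, no $j<|u|$ satisfies $u(j)=v(j)=\mathtt1$. This last graph is triangle-free.

Each of these structures embeds computably into the corresponding $\mathbb S$, by the extension property. Conversely, $\mathbb S$ embeds into it: the order is dense, and for the graphs, one sends the $i$-th vertex to the string of length $i$ listing its adjacencies to the earlier vertices. If $W$ is an infinite variable word over $\{\mathtt0\}$, then $u\mapsto W[u]$, for $u\in2^{<\NN}$, is a self-embedding of all three structures. So, given a finite coloring $\chi$ of $(2^{<\NN})^m$, it suffices to find $W$ such that the number of values $\chi(W[u_1],\dots,W[u_m])$ is bounded in terms of~$m$.

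Let $n=3^m$. Color each word $s$ over $\{\mathtt0\}$ with at most $n$ variables by the table of all the values $\chi(s[t_1],\dots,s[t_m])$, where the $t_r$ are binary strings of length at most $|V(s)|$. Here $s[t]$ is left uncut when $|t|=|V(s)|$. Let $\ell$ and $W$ be given by $\ACSL$.

Let $u_1,\dots,u_m$ have maximal length $N$. Call $j,j'<N$ equivalent if, for every $r$, the bits $u_r(j)$ and $u_r(j')$ are equal or both undefined. There are at most $n$ classes. Cut $W$ before $x_N$ and identify the variables with equivalent indices, obtaining a word~$s$. Each length $|u_r|<N$ is the least element of its class, so each $W[u_r]$ has the form $s[t_r]$. Hence $\chi(W[u_1],\dots,W[u_m])$ is an entry of one of at most $\ell$ tables, and $\ell'=\ell\cdot2^{(n+1)m}$ works.
\end{proof}

\begin{remark}
It matters that the bounds are existentially quantified. For standard $n,\ell\ge1$, Miyata and Yokoyama~\cite{my} proved that $\RT^n_{<\infty,\ell}$ implies $\BSig_{n+1}$. Likewise, the exact big Ramsey degree for pairs of rationals gives $\ACA_0$~\cite{acdmp}. In the models built above, the bounds are non-standard.
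\end{remark}

\section{Lower bounds for the first-order part}\label{sec:lower}

Fix a universal $\Sigma_1$ formula $U(e,x,y,z)$. Let $\gamma(e,s)$ be the first component of the least pair $\langle x,y\rangle\le s$ such that $\forall z\le s\,U(e,x,y,z)$, and $0$ if there is no such pair. Provably in $\mathsf I\Sigma_1$, this is a total $\Delta_2$ function. The following $\Pi_5$ sentence is a form of the cardinality principle for $\Sigma_3$ formulas.

\begin{statement}
$\Card$: $\forall d\,\exists x\,\forall e<d\,\forall s_0\,\exists s>s_0\ \gamma(e,s)\ne x$.
\end{statement}

If $\Card$ fails at $d$, then every number is $\lim_s\gamma(e,s)$ for some $e<d$. This is impossible in $\ACA_0$, by the finite pigeonhole principle. Theorem~\ref{thm:lower} follows from Lemma~\ref{lem:k3} and Propositions~\ref{prop:tt} and~\ref{prop:ts}.

\begin{lemma}\label{lem:k3}
$\RCA_0+\ISig_2$ does not prove $\Card$.
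\end{lemma}
\begin{proof}
Let $K$ consist of the elements which are $\Sigma_3$-definable without parameters in a model of $\mathsf{PA}+\neg\mathrm{Con}(\mathsf{PA})$. By a theorem of Paris and Kirby (see~\cite[Chapter 10]{kaye}), $K$ is a non-standard $\Sigma_3$-elementary substructure which satisfies $\mathsf I\Sigma_2$. With its $\Delta_1$ sets, it is a model of $\RCA_0+\ISig_2$.

Each $x\in K$ is the unique solution in $K$ of $\exists y\forall z\,U(e,x,y,z)$ for some $e\in\omega$. By $\mathsf I\Sigma_2$, there is a least pair satisfying $\forall z\,U(e,\cdot,\cdot,z)$, and its first component is~$x$. By $\mathsf B\Sigma_2$, the smaller pairs are all refuted below a common bound. Hence $\lim_s\gamma(e,s)=x$, and $\Card$ fails at every non-standard~$d$.
\end{proof}

\begin{lemma}[$\RCA_0$]\label{lem:select}
Given a list of at most $d$ antichains of binary strings, each of size $2d$, one can computably select two strings from each, so that all the selected strings are pairwise incomparable.
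\end{lemma}
\begin{proof}
List each antichain twice. Take a longest string $\sigma$ occurring in the list, select it for one antichain containing it, and remove that antichain from the list. Each other antichain has at most one element comparable with $\sigma$, since such an element must be a prefix of~$\sigma$. Delete these elements and repeat. There are at most $2d$ rounds, so no antichain is exhausted before it is removed.
\end{proof}

\begin{proposition}\label{prop:tt}
$\RCA_0+\TT^2_2$ proves $\Card$.
\end{proposition}
\begin{proof}
Suppose that $\Card$ fails at $d$ in a model $\M$ of $\RCA_0+\TT^2_2$. This model satisfies $\RT^2_2$, hence $\BSig_2$. It does not satisfy $\ACA_0$, so we can fix a set $Z\in\M$ whose jump is not in~$\M$.

Let $F(b)$ be the least $b'>b$ such that every halting computation $\Phi_e^Z$ with $e<b$ halts within $b'$ steps. This function is total, non-decreasing and $\Delta^0_2$. By Lemma~\ref{lem:orbit}, its iterates $m_t=F^t(0)$ are cofinal in~$M$.

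For each stage $t$, apply Lemma~\ref{lem:select} to those numbers $\gamma(e,m_t)$, with $e<d$, which code an antichain of size~$2d$. Call the selected strings $\sigma^t_{e,0}$ and $\sigma^t_{e,1}$. For a string $\tau$ with $m_t\le|\tau|<m_{t+1}$, let $g(\tau)=1$ if $\tau$ extends some $\sigma^t_{e,1}$, and $g(\tau)=0$ otherwise. By incomparability, $g(\tau)=0$ if $\tau$ extends some $\sigma^t_{e,0}$.

The coloring $g$ is $\Delta^0_2$, so it is the pointwise limit of a sequence $(g_s)$ in~$\M$. Color each pair $\tau\prec\rho$ by $g_{|\rho|}(\tau)$, and let $S\in\M$ be given by $\TT^2_2$. Every element of $S$ has arbitrarily long extensions in $S$, so $g$ is constant on~$S$.

Fix an antichain $B\subseteq S$ of size $2d$. There are $e<d$ and $s_0$ such that $\gamma(e,s)$ codes $B$ for all $s>s_0$. Let $h(b)$ be the least $b'$ such that every element of $B$ has an extension in $S$ with length in $[b,b')$. The function $h$ is non-decreasing and belongs to~$\M$.

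Let $m_t>s_0$. If $h(m_t)\le m_{t+1}$, then $\sigma^t_{e,0}$ and $\sigma^t_{e,1}$ have extensions in $S$ with lengths in $[m_t,m_{t+1})$. These have different $g$-colors, which is impossible. So $h(m_t)>m_{t+1}$ whenever $m_t>s_0$. For such $t$ and for $b\in[m_t,m_{t+1})$, we obtain
$$F(b)\le m_{t+2}<h(m_{t+1})\le h(h(m_t))\le h(h(b)).$$
Thus $h\circ h$ eventually dominates $F$. The jump of $Z$ is then $\Delta^0_1(Z\oplus h)$ and belongs to $\M$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ts}
$\RCA_0+\TS^3$ proves $\Card$.
\end{proposition}
\begin{proof}
Suppose that $\Card$ fails at $d$. For each $s$, consider those $e<d$ for which $\gamma(e,s)$ codes a pair $(j^s_e,B^s_e)$, with $B^s_e$ a set of size~$d$. Greedily choose distinct elements $x^s_e\in B^s_e$. Put $g(x^s_e,s)=j^s_e$, and $g(x,s)=0$ for all other~$x$. Define $f(x,s,t)$ in the same way, but searching for the witnesses of $U$ only below~$t$. Then $f$ is computable, and $\lim_tf(x,s,t)=g(x,s)$ by $\mathsf I\Sigma_1$.

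Let $H$ be an infinite set such that $f$ omits a value $j$ on $[H]^3$, and let $B\subseteq H$ have size~$d$. There is an $e<d$ such that $\gamma(e,s)$ codes $(j,B)$ for all large~$s$. Take such an $s\in H$ above $B$, and then a sufficiently large $t\in H$. We get $f(x^s_e,s,t)=j$, a contradiction.
\end{proof}

\section{Open questions}\label{sec:questions}

By Theorem~\ref{thm:main}, $\TT^2_2$ and $\CSL^1_2$ have no new first-order consequences over $\BSig_2+\neg\ISig_2$. By Theorem~\ref{thm:lower}, they do have some over $\ISig_2$.

\begin{question}
What are the first-order parts of $\RCA_0+\TT^2_2$ and $\RCA_0+\CSL^1_2$? Are they equal?
\end{question}

Our proof is model-theoretic and does not address the size of proofs.

\begin{question}
Can proofs of $\forall\Pi^0_4$ sentences in $\Gamma$ be translated into $\RCA_0+\BSig_2$ in polynomial time?
\end{question}

\begin{thebibliography}{99}

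\bibitem{acdmp} P.-E. Angl\`es d'Auriac, P. Cholak, D. Dzhafarov, B. Monin and L. Patey. Milliken's tree theorem and its applications: a computability-theoretic perspective. \emph{Mem. Amer. Math. Soc.} 293, 2024.

\bibitem{belanger} D. Belanger. Conservation theorems for the cohesiveness principle. Preprint, 2022.

\bibitem{cs} T. Carlson and S. Simpson. A dual form of Ramsey's theorem. \emph{Adv. Math.} 53, 1984.

\bibitem{cghj} P. Cholak, M. Giusto, J. Hirst and C. Jockusch. Free sets and reverse mathematics. In \emph{Reverse Mathematics 2001}, Lect. Notes Log. 21, 2005.

\bibitem{cjs} P. Cholak, C. Jockusch and T. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symb. Log.} 66, 2001.

\bibitem{csy12} C. T. Chong, T. Slaman and Y. Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Adv. Math.} 230, 2012.

\bibitem{csy17} C. T. Chong, T. Slaman and Y. Yang. The inductive strength of Ramsey's theorem for pairs. \emph{Adv. Math.} 308, 2017.

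\bibitem{chm} J. Chubb, J. Hirst and T. McNicholl. Reverse mathematics, computability, and partitions of trees. \emph{J. Symb. Log.} 74, 2009.

\bibitem{dobrinen} N. Dobrinen. The Ramsey theory of the universal homogeneous triangle-free graph. \emph{J. Math. Log.} 20, 2020.

\bibitem{fkwy} M. Fiori-Carones, L. Ko{\l}odziejczyk, T. L. Wong and K. Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.

\bibitem{hajek} P. H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993.

\bibitem{hp} P. H\'ajek and P. Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1998.

\bibitem{hirst} J. Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{hubicka} J. Hubi\v{c}ka. Big Ramsey degrees using parameter spaces. \emph{Adv. Math.} 478, 2025.

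\bibitem{hwang} Hwang. Proof of the $\Pi^1_1$ conservation of $\RT^2_2$ over $\RCA_0+\BSig_2$, 2026. Cited after \cite[reference 20]{patey}.

\bibitem{kaye} R. Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

\bibitem{ky} L. Ko{\l}odziejczyk and K. Yokoyama. Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs. \emph{Selecta Math.} 26, 2020.

\bibitem{lpy} Q. Le Hou\'erou, L. Levy Patey and K. Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. \emph{J. Lond. Math. Soc.} 113, 2026. Corrected version: arXiv:2404.18974.

\bibitem{lp} Q. Le Hou\'erou and L. Patey. $\Pi^0_4$ conservation of a Carlson-Simpson lemma for 1-variable words. arXiv:2607.28116.

\bibitem{liupatey} L. Liu and L. Patey. The reverse mathematics of the Ordered Variable Word theorem. arXiv:2606.12962.

\bibitem{my} Y. Miyata and K. Yokoyama. Thin set theorem for arbitrarily many colors implies bounding. arXiv:2608.25339.

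\bibitem{patey} L. Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643.

\bibitem{py} L. Patey and K. Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.} 330, 2018.

\bibitem{seetapun} D. Seetapun and T. Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame J. Formal Logic} 36, 1995.

\bibitem{shelah} S. Shelah. Primitive recursive bounds for van der Waerden numbers. \emph{J. Amer. Math. Soc.} 1, 1988.

\bibitem{simpson} S. Simpson. \emph{Subsystems of Second Order Arithmetic}, second edition. Cambridge University Press, 2009.

\bibitem{ss} S. Simpson and R. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic} 31, 1986.

\bibitem{wang} W. Wang. Some logically weak Ramseyan theorems. \emph{Adv. Math.} 261, 2014.

\end{thebibliography}

\end{document}
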